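\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\un}{\mathfrak{u}(N)}
\newcommand{\sun}{\mathfrak{su}(N)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\newenvironment{pf}[1][Proof]
 {\par\medskip\noindent\textbf{#1 -- }}{\hfill$\square$\par\medskip}

\title[Rank one matrices and the heat kernel measure]
{Rank one matrices and the moments of the heat kernel measure on the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L\'evy's expansion of the expected products of traces of the
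unitary Brownian motion, in the general form where arbitrary deterministic matrices are
inserted in the traces. By linearity these matrices can be taken of rank one, and the traces
then break up into scalar factors. What remains is Parseval's identity, the product rule and
a linear differential equation. No tensor product, group representation or stochastic
calculus is used.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the computation of the moments of a random unitary matrix whose
law is the heat kernel measure. Their limit in large dimension was determined in the 1990s by
P.~Biane \cite{Biane}, E.~Rains \cite{Rains} and F.~Xu \cite{Xu}. Building on an observation
implicit in the work of D.~Gross and W.~Taylor \cite{GT}, T.~L\'evy \cite{Levy} then obtained
the following formula, which is exact in every dimension.

\begin{theorem}[L\'evy; see Theorem \ref{main} for the full statement]\label{intro}
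Let $(B_t)_{t\geq 0}$ be the Brownian motion on $U(N)$ issued from $I_N$, for the scalar
product $-\Tr(XY)$ on $\un$, and write $\Tr_N=\frac1N\Tr$. If $\sigma\in\Sym_n$ has cycles of
lengths $m_1,\ldots,m_r$, then
\[
\E\big[\Tr_N(B_{t/N}^{m_1})\cdots\Tr_N(B_{t/N}^{m_r})\big]
=e^{-\frac{nt}{2}}\sum_{k,d\geq0}\frac{(-t)^k}{k!\,N^{2d}}\,S(\sigma,k,d).
\]
The convergence is uniform for $N\geq 1$ and $t$ in a bounded interval.
\end{theorem}

Here $S(\sigma,k,d)$ is the number of ways of multiplying $\sigma$ by $k$ successive
transpositions so that exactly $d$ of the multiplications lower the number of cycles. In the
full statement \cite[Thm 3.3]{Levy}, the $n$ occurrences of $B_{t/N}$ are multiplied by
arbitrary matrices $M_1,\ldots,M_n$.

Several proofs are known. In \cite{Levy}, the Casimir element is computed on
$(\C^N)^{\otimes n}$, a martingale is built from $B$ and a random walk on $\Sym_n$, and the
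resulting relation is inverted. The same paper derives Theorem \ref{intro} a second time from
character theory. M.~Park, J.~Pfeffer, S.~Sheffield and P.~Yu \cite{PPSY} proceed by discrete
approximation and Wick's formula. The shortest argument that we know of is the later form of
L\'evy's first proof, found in \cite{LevyMF} and in the papers of A.~Dahlqvist
\cite[\S 4]{D1}, \cite[\S 2.2]{D2}. There one computes the tensor $\sum X\otimes X$ in an
explicit basis of $\un$, deduces a differential equation for the operator
$\E[B_t^{\otimes n}]$, recognises in it the action of $\Sym_n$ on $(\C^N)^{\otimes n}$, and
comes back to products of traces through a formula for the trace of a permutation composed
with $M_1\otimes\cdots\otimes M_n$. One may instead differentiate the traces themselves, as do
A.~Sengupta \cite{Sengupta} and B.~Driver, B.~Hall and T.~Kemp \cite{DHK}. Tensors are then
avoided, but cutting a trace and joining two traces become separate computations, each of
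which has to be matched with an operation on cycles.

Our observation is that the matrices $M_1,\ldots,M_n$ make the theorem easier to prove. The
statement is linear in each of them, so that we may assume $M_a=x_ay_a$, a column times a row.
Whatever the cycles of $\sigma$, the product of unnormalized traces is then
\[
\prod_{a=1}^n y_aUx_{\sigma(a)},\qquad U=B_{t/N}.
\]
The Laplacian acts on this product of $n$ numbers by exchanging two of the columns. Thus
the tensor space, the action of $\Sym_n$ on it and the trace formula all drop out of the
proof, and no distinction between cutting and joining has to be made in their place. Cycles
matter only at the very end, when the powers of $N$ are counted.

The simplification consists in this reduction, and the identities which it connects are not
new. Proposition \ref{lap} is \cite[Prop.~2.3]{Levy}. Lemma \ref{swap} is a form of the
``magic formulas'' of \cite{Sengupta,DHK}, its derivation from Parseval's identity is
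folklore, and its consequences for matrix entries were used for another purpose by
S.~Gudmundsson and A.~Sakovich \cite[\S 5]{GS}. Trading traces for matrix entries is familiar
from Wick and Weingarten calculus. The concluding differential system is that of
\cite{Rains,Levy,D2}. None of these results is assumed below.

In Section 2, we compute the Laplacian of a product of traces. In Section 3, we deduce the
expansion and its analogue for $SU(N)$.

\section{The Laplacian of a product of traces}

\subsection{The Brownian motion}
Fix integers $N,n\geq1$. The real vector space $\un$ of anti-Hermitian $N\times N$ matrices
carries the scalar product $\langle X,Y\rangle=-\Tr(XY)$. The symbol $\sum_X$ stands for a sum
over any orthonormal basis of this space. The Laplacian of a smooth function $f:U(N)\to\C$ is
\[
\Delta f(U)=\sum_X\frac{d^2}{ds^2}\Big|_{s=0}f(Ue^{sX}).
\]
The Brownian motion $(B_t)_{t\geq0}$ is the Markov process issued from $I_N$ with generator
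$\frac12\Delta$. All that we use about it is that $B_0=I_N$ and that, for every smooth $f$,
\begin{equation}\label{heat}
\frac{d}{dt}\E[f(B_t)]=\frac12\,\E[\Delta f(B_t)].
\end{equation}

\subsection{Products of traces}
For $\pi\in\Sym_n$, let $\ell(\pi)$ be the number of cycles of $\pi$, fixed points included.
Given complex $N\times N$ matrices $M_1,\ldots,M_n$, set
\[
p_\pi(M_1,\ldots,M_n)=\prod_{(a_1\ldots a_r)\text{ cycle of }\pi}\Tr_N(M_{a_1}\cdots M_{a_r})
\]
and, for $U\in U(N)$,
\[
f_\pi(U)=N^{\ell(\pi)}\,p_\pi(M_1U,\ldots,M_nU).
\]
The factor $N^{\ell(\pi)}$ turns each $\Tr_N$ into $\Tr$. We write $T_n$ for the set of
transpositions, and we compose permutations by the rule $(\pi\tau)(a)=\pi(\tau(a))$.

\begin{proposition}\label{lap}
For all $M_1,\ldots,M_n$ and all $\pi\in\Sym_n$,
\begin{equation}\label{eq lap}
\Delta f_\pi=-Nn\,f_\pi-2\sum_{\tau\in T_n}f_{\pi\tau}.
\end{equation}
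\end{proposition}

The two terms come from the two identities of the next lemma.

\begin{lemma}\label{swap}
For all complex column vectors $x,x'$ and row vectors $y,y'$ of size $N$,
\[
\sum_X(yXx)(y'Xx')=-(yx')(y'x)
\qquad\text{and}\qquad
\sum_X yX^2x=-N\,yx.
\]
\end{lemma}

\begin{pf}
Parseval's identity reads $\sum_X\Tr(AX)\Tr(A'X)=-\Tr(AA')$ for $A,A'\in\un$. Both sides are
$\C$-bilinear and every complex matrix lies in $\un+i\un$, so it holds for all complex $A$
and $A'$. The choice $A=xy$, $A'=x'y'$ gives the first identity. For the second, write
$yX^2x=\sum_{j=1}^N(yXe_j)(e_j^*Xx)$, where $(e_j)$ is the canonical basis of $\C^N$. By the
first identity, each of these $N$ terms sums over $X$ to $-yx$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{lap}]
Both sides of \eqref{eq lap} are linear in each $M_a$, so we may assume that $M_a=x_ay_a$,
with $x_a$ a column and $y_a$ a row. Then
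\[
\Tr(M_{a_1}U\cdots M_{a_r}U)=(y_{a_1}Ux_{a_2})(y_{a_2}Ux_{a_3})\cdots(y_{a_r}Ux_{a_1}),
\]
and therefore, for every permutation $\pi$,
\[
f_\pi(U)=\prod_{a=1}^n y_aUx_{\pi(a)}.
\]
Replace $U$ by $Ue^{sX}$, differentiate twice at $s=0$ by the product rule, and sum over $X$
using Lemma \ref{swap}. If both derivatives fall on the factor $a$, this factor becomes
\[
\sum_X y_aUX^2x_{\pi(a)}=-N\,y_aUx_{\pi(a)}.
\]
These $n$ terms add up to $-Nnf_\pi$. If the derivatives fall on two factors $a<b$, which
happens in two ways, the product of these two factors becomes
\[
\sum_X(y_aUXx_{\pi(a)})(y_bUXx_{\pi(b)})=-(y_aUx_{\pi(b)})(y_bUx_{\pi(a)}).
\]
The values $\pi(a)$ and $\pi(b)$ have been exchanged, so this pair contributes
$-2f_{\pi\tau}$ with $\tau=(a\,b)$.
\end{pf}

\section{The expansion over paths}

\subsection{Paths in the symmetric group}
In the Cayley graph of $\Sym_n$, the neighbours of $\pi$ are the permutations $\pi\tau$ with
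$\tau\in T_n$. Let $\Pi_k(\sigma\to\pi)$ be the set of paths of $k$ steps from $\sigma$ to
$\pi$, repeated vertices being allowed. If $A$ denotes the adjacency matrix of the graph, then
$(A^k)_{\sigma\pi}=\#\Pi_k(\sigma\to\pi)$.

Each step changes $\ell$ by $\pm1$. Indeed, for possibly empty strings $u$ and $v$,
multiplication by $(a\,b)$ exchanges the cycle $(a\,u\,b\,v)$ with the pair of cycles
$(a\,v)(b\,u)$. The \emph{defect} of a path is the number of its steps which lower $\ell$, so
that $S(\sigma,k,d)$ counts the paths from $\sigma$ with $k$ steps and defect $d$. Put
$|\pi|=n-\ell(\pi)$. A path in $\Pi_k(\sigma\to\pi)$ has defect $d$ if and only if
\begin{equation}\label{defect}
\ell(\pi)-\ell(\sigma)=k-2d,\qquad\text{that is,}\qquad|\pi|=|\sigma|-k+2d.
\end{equation}

\subsection{The full statement}

\begin{theorem}\label{main}
Let $N,n\geq1$, let $\sigma\in\Sym_n$ and let $M_1,\ldots,M_n$ be complex $N\times N$
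matrices. For all $t\geq0$,
\begin{multline}\label{eq M}
\E\big[p_\sigma(M_1B_{t/N},\ldots,M_nB_{t/N})\big]\\
=e^{-\frac{nt}{2}}\sum_{k,d\geq0}\frac{(-t)^k}{k!\,N^{2d}}
\sum_{|\pi|=|\sigma|-k+2d}\#\Pi_k(\sigma\to\pi)\;p_\pi(M_1,\ldots,M_n).
\end{multline}
In particular, if $\sigma$ has cycles of lengths $m_1,\ldots,m_r$,
\begin{equation}\label{eq I}
\E\big[\Tr_N(B_{t/N}^{m_1})\cdots\Tr_N(B_{t/N}^{m_r})\big]
=e^{-\frac{nt}{2}}\sum_{k,d\geq0}\frac{(-t)^k}{k!\,N^{2d}}\,S(\sigma,k,d).
\end{equation}
Both series converge absolutely. For every $T\geq 0$, the convergence is uniform in
$(N,t)\in\N^*\times[0,T]$. When $N$ varies in \eqref{eq M}, it is understood that the numbers
$|p_\pi(M_1,\ldots,M_n)|$ are bounded by a constant $K$ independent of $N$.
\end{theorem}

\begin{pf}
Set $\varphi_\pi(t)=e^{nt/2}\,\E[f_\pi(B_{t/N})]$. By \eqref{heat} and \eqref{eq lap}, the
vector $\varphi=(\varphi_\pi)_{\pi\in\Sym_n}$ satisfies $\varphi'=-\frac1NA\varphi$. Hence
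$\varphi(t)=e^{-tA/N}\varphi(0)$. Since $\varphi_\pi(0)=N^{\ell(\pi)}p_\pi(M_1,\ldots,M_n)$,
this says that
\[
N^{-\ell(\sigma)}\varphi_\sigma(t)=\sum_{k\geq0}\frac{(-t)^k}{k!}\sum_{\pi\in\Sym_n}
\#\Pi_k(\sigma\to\pi)\,N^{\ell(\pi)-\ell(\sigma)-k}\,p_\pi(M_1,\ldots,M_n).
\]
By \eqref{defect}, a path of defect $d$ carries the power $N^{-2d}$. Grouping the paths by
their defect gives \eqref{eq M}, and the choice $M_1=\cdots=M_n=I_N$ gives \eqref{eq I}.

There are at most $n^{2k}$ paths of $k$ steps from $\sigma$. For $N\geq1$ and $t\in[0,T]$, the
moduli of the terms of index $k$ in \eqref{eq M} thus add up to at most $K(n^2T)^k/k!$, which
is summable in $k$. The same bound holds for \eqref{eq I} with $K=1$.
\end{pf}

\begin{remark}
The constant $K$ is the one which appears in the proof of \cite[Thm 3.3]{Levy}. It always
exists for fixed $N$, and it exists for varying $N$ as soon as the $M_a$ are bounded in
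operator norm. Uniformity in $N$ does require some control on the matrices. For $n=2$,
$M_1=M_2=e^NI_N$ and $t>0$, every non-zero term of \eqref{eq M} is an unbounded function
of~$N$.
\end{remark}

\subsection{An example}
For $n=2$, the graph is a single edge, $A^2$ is the identity, and
$e^{-tA/N}=\cosh\frac tN-A\sinh\frac tN$. Taking $\sigma=(1\,2)$, we find
\begin{multline*}
\E\big[\Tr_N(M_1B_{t/N}M_2B_{t/N})\big]\\
=e^{-t}\Big(\Tr_N(M_1M_2)\cosh\frac tN-N\Tr_N(M_1)\Tr_N(M_2)\sinh\frac tN\Big).
\end{multline*}
For $M_1=M_2=I_N$, this agrees with the value given in \cite[\S 3.3]{Levy}.

\subsection{The special unitary group}
An orthonormal basis of $\sun$ becomes one of $\un$ when $X_0=iI_N/\sqrt N$ is added to it.
Since $f_\pi(Ue^{sX_0})=e^{ins/\sqrt N}f_\pi(U)$, this vector contributes
$-\frac{n^2}{N}f_\pi$ to $\Delta f_\pi$. For the Laplacian of $SU(N)$, one must therefore add
$\frac{n^2}{N}f_\pi$ to the right-hand side of \eqref{eq lap}. The proof of Theorem \ref{main}
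then applies with $\varphi_\pi(t)=e^{\frac{nt}{2}-\frac{n^2t}{2N^2}}\,\E[f_\pi(B_{t/N})]$. It
shows that the theorem holds for the Brownian motion on $SU(N)$, with $e^{-\frac{nt}{2}}$
replaced by $e^{-\frac{nt}{2}+\frac{n^2t}{2N^2}}$. This is \cite[Thm 3.7]{Levy}.

\end{document}
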